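\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}

\title[Intermediate entropies: a short proof]
{A short proof of the genericity of intermediate entropies for systems with the approximate product property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that in an asymptotically entropy expansive system with the approximate product property, the ergodic measures of each intermediate entropy or pressure are generic in a natural compact set of invariant measures. We give a short, self-contained proof. The two-sided entropy estimate of the original is replaced by Fano's inequality and interpolation along segments. Expansiveness is used only to know that the entropy map is finite and upper semi-continuous.
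\end{abstract}

\maketitle

\section{Introduction}

Which numbers occur as entropies of the ergodic measures of a given system? The variational principle determines only their supremum, and in the strictly ergodic examples of Hahn and Katznelson \cite{HK} a single positive number occurs. For $C^{1+\al}$ surface diffeomorphisms, Katok's horseshoes \cite{Ka} realize every value in $[0,h(f))$. Katok conjectured the same for smooth diffeomorphisms in every dimension. A recent preprint of Lin and Tian \cite{LT26} gives counterexamples in dimension three and higher, so some further structure is needed.

Orbit-tracing properties provide such structure. Quas and Soo \cite{QS} obtained all intermediate entropies from a weak form of specification together with other hypotheses. Li and Oprocha \cite{LO} showed that ergodic measures of a prescribed entropy are generic for transitive systems with shadowing and an upper semi-continuous entropy map. Sun \cite{Sun} proved genericity, for pressures as well as entropies, for asymptotically entropy expansive systems with the approximate product property of Pfister and Sullivan \cite{PS}. His scheme has since been carried over to amenable group actions \cite{LCZ,ZR}. In this article we give a simpler proof of Sun's theorem.

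A \emph{system} $(X,f)$ is a continuous self-map of a nonempty compact metric space. We write $\cm(X,f)$ for its invariant Borel probability measures, with the weak-$*$ topology, and $\cm_e(X,f)$ for the ergodic ones. A set $\Lambda$ is \emph{invariant} if $f(\Lambda)\subset\Lambda$. For an asymptotically additive potential $\Phi$ (see Subsection \ref{subpot}), let $\chi_\Phi(\mu)$ be its Lyapunov exponent and $P(f,\Phi)$ its topological pressure. Put
$$P_\Phi(\mu):=h_\mu(f)+\chi_\Phi(\mu),\qquad P_{\inf}(f,\Phi):=\inf_{\mu\in\cm(X,f)}P_\Phi(\mu).$$
The following terms are taken from \cite{Sun}.

\begin{definition}
\begin{enumerate}
\item A measure $\mu\in\cm(X,f)$ is \emph{entropy-approximable} if, whenever $U$ is a neighborhood of $\mu$, $0<h<h_\mu(f)$ and $\beta>0$, some compact invariant set $\Lambda$ satisfies
$$\cm(\Lambda,f)\subset U\quad\text{and}\quad h<h(\Lambda,f)<h+\beta.$$
\item $(X,f)$ is \emph{entropy-generic} if, whenever $0\le\al<h(f)$, the ergodic measures of entropy $\al$ are residual in $\{\mu\in\cm(X,f):h_\mu(f)\ge\al\}$.
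\item $(X,f,\Phi)$ is \emph{pressure-generic} if, whenever $P_{\inf}(f,\Phi)<\al<P(f,\Phi)$, the ergodic measures with $P_\Phi=\al$ are residual in
$$\{\mu\in\cm(X,f):\chi_\Phi(\mu)\le\al\le P_\Phi(\mu)\}.$$
\end{enumerate}
\end{definition}

Orbit tracing is needed only at the two ends of the range of entropies.

\begin{theorem}\label{thkey}
Suppose that $(X,f)$ has the approximate product property.
\begin{enumerate}
\item\label{large} Let $\mu\in\cm(X,f)$, let $U$ be a neighborhood of $\mu$, and let $h<h_\mu(f)$ be a real number. Then some nonempty compact invariant set $\Lambda$ satisfies $\cm(\Lambda,f)\subset U$ and $h(\Lambda,f)>h$.
\item\label{zero} The ergodic measures of zero entropy are residual in $\cm(X,f)$.
\end{enumerate}
\end{theorem}

Everything between the two ends follows by convexity and semi-continuity.

\begin{theorem}\label{thmain}
Suppose that $(X,f)$ has the approximate product property and that the entropy map $\mu\mapsto h_\mu(f)$ is finite and upper semi-continuous. (The latter holds whenever $(X,f)$ is asymptotically entropy expansive.) Then:
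\begin{enumerate}
\item\label{it1} every $\mu\in\cm(X,f)$ is entropy-approximable;
\item\label{it2} $(X,f)$ is entropy-generic;
\item\label{it3} $(X,f,\Phi)$ is pressure-generic for every asymptotically additive potential $\Phi$.
\end{enumerate}
\end{theorem}

For asymptotically entropy expansive systems this is the main theorem of \cite{Sun}. The proof given there parametrizes a set of tracing points symbolically and estimates its entropy from both sides, counting tracing mistakes and then passing to small scales with Bowen's local entropy. It relies on the entropy-denseness theorem and the Hamming-separated sets of \cite{PS}. Pressures are treated in five cases, and systems of zero entropy by the unique ergodicity theorem of \cite{Sunue}. We use none of these steps or results. There are three simplifications.
\begin{itemize}
\item We trace \emph{independent samples} of $\mu$. The law of large numbers controls their empirical measures, so $\mu$ need not be ergodic and no separated sets have to be selected.
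\item Both parts of Theorem \ref{thkey} follow from a single inequality, Lemma \ref{lemfano}. Letting the samples vary gives large entropy, and repeating one sample gives small entropy. We never count the orbits of $\Lambda$ from above.
\item A segment between two nearby ergodic measures meets the prescribed level of entropy or pressure exactly, and its points are nearly extreme. One Baire argument then gives \eqref{it2} and \eqref{it3} together.
\end{itemize}

Several of the ideas are not new. Theorem \ref{thkey}\eqref{large} is essentially the construction behind the entropy-denseness theorem of Pfister and Sullivan \cite{PS}; we include a short proof. The closest precedent for our strategy is Sun's earlier paper \cite[Theorem 1.3]{Sunze}. For the gluing orbit property, it obtains a dense set of ergodic entropies by interpolating between small and large entropy and then using semi-continuity and entropy-denseness. Obtaining small entropy by repeating one orbit segment also goes back to that paper. Theorem \ref{thkey}\eqref{zero} descends from Sigmund \cite{Sig}, and Carvalho and Condori \cite{CC} showed that zero entropy is a $G_\delta$ condition. Lemma \ref{lemfano} is a form of Shannon's converse in rate distortion theory and a relative of Katok's entropy formula \cite{Ka}; compare \cite{LTs,VV}. Baire arguments on superlevel sets appear in \cite{LO,Sun,LT21}. Approaching a constraint from both sides is a feature of the multi-horseshoe method of Dong, Hou and Tian \cite{DHT}.

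Section \ref{secpre} lists the standard facts that we use. Section \ref{secem} constructs the invariant sets, Section \ref{secent} proves Theorem \ref{thkey}, and Section \ref{secmain} proves Theorem \ref{thmain}. Section \ref{secalmost}, which is not needed for the main result, recovers Sun's theorem on almost entropy-approximability.

\section{Preliminaries}\label{secpre}

We rescale the metric $d$ so that $X$ has diameter at most $1$.

\subsection{Topological entropy and expansiveness}
Put
$$d_n(x,y):=\max_{0\le j<n}d(f^jx,f^jy),\qquad \bar d_n(x,y):=\frac1n\sum_{j=0}^{n-1}d(f^jx,f^jy).$$
A set is \emph{$(n,\ep)$-separated} if its distinct points satisfy $d_n>\ep$. Let $s(K,n,\ep)$ be the largest size of such a subset of $K\subset X$, and define
$$h(K,f,\ep):=\limsup_{n\to\infty}\frac{\ln s(K,n,\ep)}n,\qquad h(K,f):=\sup_{\ep>0}h(K,f,\ep),$$
and $h(f):=h(X,f)$. The system is \emph{asymptotically entropy expansive} if
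$$\lim_{\ep\to0}\ \sup_{x\in X}h\bigl(\{y:d(f^jx,f^jy)<\ep\text{ for all }j\ge0\},f\bigr)=0.$$
By Misiurewicz \cite{Mi}, the entropy map of such a system is finite and upper semi-continuous.

\subsection{Invariant measures and metric entropy}
On the space $\cm(X)$ of all Borel probability measures we use the Kantorovich metric
$$D(\mu,\nu):=\sup\Bigl\{\int\phi\,d\mu-\int\phi\,d\nu:\ \phi\text{ is $1$-Lipschitz}\Bigr\}.$$
It induces the weak-$*$ topology, is bounded by $1$, and is jointly convex, also with respect to integrals of measures. In particular, balls are convex, and the empirical measures $\cE(x,n):=\frac1n\sum_{j<n}\delta_{f^jx}$ satisfy $D(\cE(x,n),\cE(y,n))\le\bar d_n(x,y)$.

For a finite Borel partition $\xi$, let $\xi^n:=\bigvee_{j<n}f^{-j}\xi$. For invariant $\mu$, recall that $h_\mu(f,\xi)=\inf_n\frac1nH_\mu(\xi^n)$. The following facts are standard; see \cite[Chapters 6 and 8]{Wa}.
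\begin{itemize}
\item The maps $\mu\mapsto h_\mu(f,\xi)$ and $\mu\mapsto h_\mu(f)$ are affine.
\item For any $\mu\in\cm(X)$ there are partitions of arbitrarily small diameter whose elements have $\mu$-null boundaries. For invariant $\mu$, we have $h_\mu(f,\xi)\to h_\mu(f)$ as the diameter of $\xi$ tends to $0$.
\item (Variational principle.) A nonempty compact invariant set $\Lambda$ carries an ergodic measure, and $h(\Lambda,f)$ is the supremum of $h_\nu(f)$ over $\cm(\Lambda,f)$ and also over $\cm_e(\Lambda,f)$.
\item Ergodic decompositions are unique, and the ergodic measures are the extreme points of $\cm(X,f)$. Hence $\cm_e(X,f)$ is the complement of the union of the compact sets
\begin{equation}\label{eqF}
F_l:=\Bigl\{\frac{\nu'+\nu''}2:\ \nu',\nu''\in\cm(X,f),\ D(\nu',\nu'')\ge\frac1l\Bigr\},\quad l\ge1.
\end{equation}
\end{itemize}
We also use Fano's inequality \cite[Section 2.10]{CT}: if the random variables $A$ and $B$ take values in a set of $q$ elements and differ with probability $t$, then
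\begin{equation}\label{eqfano}
H(A\mid B)\le\varphi_q(t):=-t\ln t-(1-t)\ln(1-t)+t\ln q.
\end{equation}

\subsection{Asymptotically additive potentials}\label{subpot}
A sequence $\Phi=(\phi_n)$ of real functions is \emph{asymptotically sub-additive} if for each $\ep>0$ there are continuous functions $\psi_n$ with $\psi_{n+m}\le\psi_n+\psi_m\circ f^n$ and $\limsup\frac1n\|\phi_n-\psi_n\|_\infty<\ep$. It is \emph{asymptotically additive} if $-\Phi$ has this property too. We need two facts about such $\Phi$, due to Feng and Huang \cite[Lemma A.4 and Theorem 3.1]{FH}. The exponent $\chi_\Phi(\mu):=\lim\frac1n\int\phi_n\,d\mu$ is a continuous affine real function on $\cm(X,f)$, and $P(f,\Phi)=\sup_\mu P_\Phi(\mu)$.

\subsection{The approximate product property}
\begin{definition}[\cite{PS}]
The system has the \emph{approximate product property} if the following holds for all $\delta_1,\delta_2,\ep>0$ and all sufficiently large $n$. For each sequence $(x_k)_{k\ge1}$ in $X$ there are $z\in X$ and integers $0=t_1<t_2<\cdots$ such that, for every $k$,
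$$n\le t_{k+1}-t_k<(1+\delta_1)n,\qquad \bigl|\{0\le j<n:d(f^{t_k+j}z,f^jx_k)>\ep\}\bigr|<\delta_2n.$$
\end{definition}

We say that $z$ \emph{$(n,\eta)$-traces} $(x_k)$ if there are integers $t_k$ such that, for every $k$,
\begin{gather}
t_1=0,\qquad n\le t_{k+1}-t_k\le(1+\eta)n,\label{eqtimes}\\
\bar d_n(f^{t_k}z,x_k)\le\eta.\label{eqtrace}
\end{gather}
From now on $(X,f)$ has the approximate product property. Taking $\delta_1=\eta$ and $\delta_2=\ep=\eta/2$, we see that for each $\eta>0$ and all large $n$, every sequence is $(n,\eta)$-traced by some point.

\section{Empirical Measures}\label{secem}

Fix $\mu\in\cm(X,f)$ and $\eta\in(0,1)$. Given $n$, call a tuple $w\in X^p$ \emph{good} if
$$D\Bigl(\frac1p\sum_{i=1}^p\cE(w_i,n),\,\mu\Bigr)\le\eta.$$

\begin{lemma}\label{lemgood}
There is $p$ such that, for every $n$, the good tuples have measure at least $1-\eta$ for the product measure $\mu^p$.
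\end{lemma}

\begin{proof}
Let $g_p(w):=D(\frac1p\sum_i\delta_{w_i},\mu)$. By the strong law of large numbers, applied to a countable dense subset of $C(X)$, we have $g_p\to0$ almost surely along independent samples of $\mu$. So we can fix $p$ with $\int g_p\,d\mu^p\le\eta^2$. By convexity,
$$D\Bigl(\frac1p\sum_{i=1}^p\cE(w_i,n),\,\mu\Bigr)\le\frac1n\sum_{j=0}^{n-1}g_p(f^jw_1,\dots,f^jw_p).$$
As $\mu$ is invariant, the right side has integral at most $\eta^2$. Apply Markov's inequality.
\end{proof}

Fix this $p$, and let $n$ be large enough for $(n,\eta)$-tracing. Consider all points that $(n,\eta)$-trace some infinite concatenation of good tuples, and let $\Lambda(\mu,\eta,n)$ be the closure of the union of their forward orbits. This set is nonempty, compact and invariant.

\begin{lemma}\label{lemclose}
Every invariant measure $\nu$ on $\Lambda(\mu,\eta,n)$ satisfies $D(\nu,\mu)\le3\eta$.
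\end{lemma}

\begin{proof}
Let $z$ trace a concatenation $(x_k)$ of good tuples, with times $t_k$. Cut time into the intervals $I_l:=[t_{lp+1},t_{(l+1)p+1})$, $l\ge0$, one for each tuple. The empirical measure of $z$ over $I_l$ is within $3\eta$ of $\mu$. Indeed, discarding the gaps $[t_k+n,t_{k+1})$ moves it by at most $\eta$, by \eqref{eqtimes}. Replacing each $\cE(f^{t_k}z,n)$ by $\cE(x_k,n)$ moves it by at most $\eta$, by \eqref{eqtrace}. The result is within $\eta$ of $\mu$ because the tuple is good.

Any $N$ consecutive times consist of whole intervals $I_l$ and at most $4pn$ other times. Hence
$$D(\cE(y,N),\mu)\le3\eta+4pn/N$$
for every $y$ in the orbit of $z$, and by continuity for every $y\in\Lambda(\mu,\eta,n)$. Since $\nu=\int\cE(y,N)\,d\nu(y)$, the same bound holds for $D(\nu,\mu)$. Let $N\to\infty$.
\end{proof}

\section{Entropy Estimates}\label{secent}

\subsection{The basic inequality}
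Independent orbit segments cannot be approximated well on average from a list that is short compared with their entropy.

\begin{lemma}\label{lemfano}
Let $\mu\in\cm(X,f)$ and $h<h_\mu(f)$. There is $\theta>0$ such that, for all $k,n\ge1$ and every nonempty finite set $S\subset X^k$,
$$\int_{X^k}\min_{s\in S}\frac1k\sum_{i=1}^k\bar d_n(x_i,s_i)\,d\mu^k(x)\le\theta\quad\Longrightarrow\quad|S|\ge e^{knh}.$$
\end{lemma}

\begin{proof}
Choose a partition $\xi$ with $\mu$-null boundaries and $h_\mu(f,\xi)>h$. Let $\partial_r\xi$ be the set of points at distance less than $r$ from an element of $\xi$ other than their own. Then $\mu(\partial_r\xi)\to0$ as $r\to0$.

Regard $x\in X^k$ as a random variable with law $\mu^k$, and let $s=s(x)\in S$ be a Borel choice of minimizer. For $1\le i\le k$ and $0\le j<n$, let $A_{ij}$ and $B_{ij}$ be the elements of $\xi$ containing $f^jx_i$ and $f^js_i$. If $A_{ij}\ne B_{ij}$, then either $d(f^jx_i,f^js_i)\ge\sqrt\theta$ or $f^jx_i\in\partial_{\sqrt\theta}\xi$. By Markov's inequality and invariance, the probability that $A_{ij}\ne B_{ij}$, averaged over $i$ and $j$, is a number
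$$t\le\sqrt\theta+\mu(\partial_{\sqrt\theta}\xi).$$
The $x_i$ are independent and each $B_{ij}$ is a function of $s$. So \eqref{eqfano} and the concavity of $\varphi_{|\xi|}$ give
\begin{align*}
kn\,h_\mu(f,\xi)\le kH_\mu(\xi^n)=H\bigl((A_{ij})_{i,j}\bigr)
&\le H(s)+\sum_{i,j}H(A_{ij}\mid B_{ij})\\
&\le\ln|S|+kn\,\varphi_{|\xi|}(t).
\end{align*}
If $\theta$ is small, depending only on $\mu$, $\xi$ and $h$, then $\varphi_{|\xi|}(t)<h_\mu(f,\xi)-h$.
\end{proof}

\subsection{Large entropy}
\begin{proof}[Proof of Theorem \ref{thkey}\eqref{large}]
Fix $h'\in(h,h_\mu(f))$ and let $\theta$ be given by Lemma \ref{lemfano} for $h'$. Choose $\eta\in(0,1)$ so small that $3\eta\le\theta$, that $(1+\eta)h<h'$, and that $U$ contains every invariant measure within $3\eta$ of $\mu$. Take $p$ from Lemma \ref{lemgood}, and take $n$ large enough for tracing and for
$$(1+\eta)h<h'-\frac{\ln n}n.$$
Put $\Lambda:=\Lambda(\mu,\eta,n)$. By Lemma \ref{lemclose}, $\cm(\Lambda,f)\subset U$.

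Let $k$ be a multiple of $p$, let $N:=\lfloor(1+\eta)kn\rfloor$, and let $E\subset\Lambda$ be an $(N,\eta)$-separated set of maximal size. Define
$$S:=\bigl\{(f^{t_1}y,\dots,f^{t_k}y):\ y\in E,\ t_1,\dots,t_k\text{ satisfy \eqref{eqtimes}}\bigr\}.$$
Each increment $t_{i+1}-t_i$ has at most $n$ possible values, so $|S|\le n^k|E|$.

Given $x\in X^k$, cut it into $k/p$ tuples, and let $b(x)$ be the proportion of them that are not good. Replace those by good tuples and append infinitely many more good tuples. Some $z\in\Lambda$ traces the resulting sequence, with times $t_i$, and by maximality some $y\in E$ has $d_N(y,z)\le\eta$. Since $t_k+n\le N$, we have $\bar d_n(x_i,f^{t_i}y)\le2\eta$ for every $x_i$ that was not replaced. Therefore
$$\min_{s\in S}\frac1k\sum_{i=1}^k\bar d_n(x_i,s_i)\le2\eta+b(x).$$
By Lemma \ref{lemgood}, the right side has integral at most $3\eta\le\theta$. So Lemma \ref{lemfano} gives $n^k|E|\ge e^{knh'}$. Letting $k\to\infty$, we obtain
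\[h(\Lambda,f)\ge h(\Lambda,f,\eta)\ge\frac{h'-(\ln n)/n}{1+\eta}>h.\qedhere\]
\end{proof}

\subsection{Zero entropy}
\begin{proof}[Proof of Theorem \ref{thkey}\eqref{zero}]
The ergodic measures form a $G_\delta$ set by \eqref{eqF}, and a dense set by Lemma \ref{lemclose}. It remains to show that zero entropy is generic.

For $\ep>0$, let $O_\ep$ consist of those $\nu\in\cm(X,f)$ for which there are $m\ge1$ and a nonempty finite set $S\subset X$ with
$$|S|<e^{\ep m}\quad\text{and}\quad\int\bar d_m(y,S)\,d\nu(y)<\ep.$$
This set is open. By Lemma \ref{lemfano} with $k=1$, a measure of positive entropy lies outside $O_\ep$ for all small $\ep$. So every measure in $\bigcap_{l\ge1}O_{1/l}$ has zero entropy, and it suffices to show that each $O_\ep$ is dense.

Let $\mu\in\cm(X,f)$, and let $\eta\in(0,1)$ be arbitrarily small with $3\sqrt\eta<\ep$. Take $p$ from Lemma \ref{lemgood}. Take $n$ large enough for tracing and so large that $pn<e^{\ep m}$, where $m:=\lceil\sqrt\eta\,n\rceil$. Pick one good tuple $w$, and let $z$ trace the periodic sequence $(x_k)=www\cdots$ with times $t_k$. Let $\nu$ be a limit point of $\cE(z,t_k)$ as $k\to\infty$. It is an invariant measure on $\Lambda(\mu,\eta,n)$, so $D(\nu,\mu)\le3\eta$.

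The set $S:=\{f^jw_i:1\le i\le p,\ 0\le j<n\}$ has at most $pn<e^{\ep m}$ points. For $0\le j\le n-m$, \eqref{eqtrace} gives
$$\bar d_m(f^{t_k+j}z,S)\le\bar d_m(f^{t_k+j}z,f^jx_k)\le\frac{n\eta}m\le\sqrt\eta.$$
The remaining times in $[t_k,t_{k+1})$ number at most $\eta n+m-1\le2\sqrt\eta\,n$. Hence $\int\bar d_m(y,S)\,d\nu(y)\le3\sqrt\eta<\ep$, and $\nu\in O_\ep$.
\end{proof}

\section{Intermediate Entropies and Pressures}\label{secmain}

In this section the entropy map is finite and upper semi-continuous. The approximate product property is used only through Theorem \ref{thkey}. All balls are taken in $\cm(X,f)$.

\subsection{Entropy-approximability}
\begin{proof}[Proof of Theorem \ref{thmain}\eqref{it1}]
Let $U$ be an open ball about $\mu$, let $0<h<h_\mu(f)$ and let $\beta>0$. By Theorem \ref{thkey}\eqref{zero}, $U$ contains a measure $\zeta$ of zero entropy. As entropy is affine, some $\nu$ on the segment $[\zeta,\mu]\subset U$ has $h<h_\nu(f)<h+\beta/2$. By upper semi-continuity,
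$$V:=\{\lambda\in U:h_\lambda(f)<h+\beta/2\}$$
is a neighborhood of $\nu$. Theorem \ref{thkey}\eqref{large} gives $\Lambda$ with $\cm(\Lambda,f)\subset V$ and $h(\Lambda,f)>h$. By the variational principle, $h(\Lambda,f)\le h+\beta/2$.
\end{proof}

\subsection{Entropy-genericity and pressure-genericity}
Conclusions \eqref{it2} and \eqref{it3} are both special cases of the next statement.

\begin{proposition}\label{prgen}
Let $\chi:\cm(X,f)\to\RR$ be continuous and affine, and put $P(\nu):=h_\nu(f)+\chi(\nu)$. Let $\al<\sup P$, and assume that $\inf\chi<\al$ or $\chi\equiv\al$. Then the ergodic measures with $P=\al$ form a dense $G_\delta$ subset of $K:=\{\chi\le\al\le P\}$.
\end{proposition}

\begin{proof}
By upper semi-continuity, $K$ is compact and the sets
$$G_l:=\{\nu\in K:P(\nu)<\al+1/l\}\setminus F_l$$
are open in $K$, where $F_l$ is as in \eqref{eqF}. Since $\chi\le P$, every measure with $P=\al$ lies in $K$. So $\bigcap_lG_l$ is exactly the set of ergodic measures with $P=\al$. By Baire's theorem, it suffices to show that $G_l$ meets every open ball $U$ of radius less than $1/(2l)$ centered at a point $\mu\in K$.

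First, $U$ contains an ergodic $\nu_+$ with $P(\nu_+)>\al$. To see this, move $\mu$ slightly toward a measure with $P>\al$, obtaining $\mu'\in U$ with $P(\mu')>\al$. Choose $h<h_{\mu'}(f)$ with $h+\chi(\mu')>\al$. By Theorem \ref{thkey}\eqref{large} and the variational principle, the neighborhood $\{\lambda\in U:h+\chi(\lambda)>\al\}$ of $\mu'$ contains an ergodic measure of entropy greater than $h$.

Second, $U$ contains an ergodic $\nu_-$ with $P(\nu_-)\le\al$. Indeed, $U\cap\{\chi\le\al\}$ has nonempty interior: this is clear if $\chi\equiv\al$, and otherwise we move $\mu$ slightly toward a measure with $\chi<\al$. By Theorem \ref{thkey}\eqref{zero}, this set contains an ergodic measure of zero entropy.

As $P$ is affine, some $\nu\in[\nu_-,\nu_+]\subset U$ has $P(\nu)=\al$. Suppose that $\nu=(\nu'+\nu'')/2$ with $\nu',\nu''$ invariant. By uniqueness of the ergodic decomposition, $\nu'$ and $\nu''$ lie in $[\nu_-,\nu_+]\subset U$, so $D(\nu',\nu'')<1/l$. Thus $\nu\notin F_l$, and $\nu\in G_l\cap U$.
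\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}\eqref{it2} and \eqref{it3}]
For \eqref{it2}, apply Proposition \ref{prgen} with $\chi\equiv0$ and $0\le\al<h(f)=\sup P$. For \eqref{it3}, apply it with $\chi=\chi_\Phi$, noting that
\[\inf\chi_\Phi\le P_{\inf}(f,\Phi)<\al<P(f,\Phi)=\sup P_\Phi.\qedhere\]
\end{proof}

\section{Almost Entropy-Approximability}\label{secalmost}

Assuming only the approximate product property, Sun proved a version of Theorem \ref{thmain}\eqref{it1} in which the upper bound holds at some arbitrarily small scale. The same interpolation gives it at any prescribed scale, if we use the entropy of one partition in place of the full entropy.

\begin{theorem}
Suppose that $(X,f)$ has the approximate product property. Let $U$ be a neighborhood of $\mu\in\cm(X,f)$, let $0<h<h_\mu(f)$, and let $\beta,\gamma>0$. Then some compact invariant set $\Lambda$ satisfies
$$\cm(\Lambda,f)\subset U,\qquad h(\Lambda,f)>h,\qquad h(\Lambda,f,\gamma)<h+\beta.$$
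\end{theorem}

\begin{proof}
We may assume that $U$ is an open ball. Pick $\zeta\in U$ of zero entropy. Choose a partition $\xi$ of diameter less than $\gamma$, with boundaries null for $(\mu+\zeta)/2$, such that $h_\mu(f,\xi)>h$. Some $\nu\in[\zeta,\mu]$ has $h<h_\nu(f,\xi)<h+\beta/2$. Fix $m$ with $H_\nu(\xi^m)<m(h+\beta/2)$. The elements of $\xi^m$ have $\nu$-null boundaries, so this inequality persists on an open neighborhood $V$ of $\nu$ in $\cm(X)$. Theorem \ref{thkey}\eqref{large}, applied to $\nu$, gives $\Lambda$ with $\cm(\Lambda,f)\subset U\cap V$ and $h(\Lambda,f)>h$.

For the upper bound we follow Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa}. Let $\sigma_N$ be the uniform measure on an $(N,\gamma)$-separated subset of $\Lambda$ of maximal size, and put $\lambda_N:=\frac1N\sum_{i<N}f^i_*\sigma_N$. All limit points of $(\lambda_N)$ lie in $\cm(\Lambda,f)$, so $\lambda_N\in V$ for large $N$. Each element of $\xi^N$ contains at most one atom of $\sigma_N$. Hence, for $0\le r<m$,
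$$\ln s(\Lambda,N,\gamma)=H_{\sigma_N}(\xi^N)\le r\ln|\xi|+\sum_{\substack{0\le i<N\\ i\equiv r\ (\mathrm{mod}\ m)}}H_{f^i_*\sigma_N}(\xi^m).$$
Summing over $r$ and using the concavity of $\lambda\mapsto H_\lambda(\xi^m)$, we get
$$m\ln s(\Lambda,N,\gamma)\le m^2\ln|\xi|+NH_{\lambda_N}(\xi^m).$$
Dividing by $mN$ and letting $N\to\infty$ gives $h(\Lambda,f,\gamma)\le h+\beta/2$.
\end{proof}

\end{document}
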